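\documentclass[showkeys]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\>{\rangle}
\def\<{\langle}
\def\Tr{\mathrm{Tr}}
\def\eps{\varepsilon}
\def\dt{\Delta t}

\begin{document}

\title{Simulating the quantum Ising model on the Bethe lattice in polynomial time, for every coordination number and through the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic tensor network algorithm for the transverse-field Ising ferromagnet on the infinite Bethe lattice. It computes the ground state energy and both magnetizations with a guaranteed error $\eps$ in $\eps^{-O(1)}$ operations. This bound is independent of the coordination number $q$ and is uniform over any bounded range of fields, including the critical point. In comparison, the infinite-Tree Tensor Network method [\'A. Nagy, Ann. Phys. \textbf{327}, 542 (2012)] takes $O(D^{q+1})$ operations per step, with no proven relation between the bond dimension $D$ and the error. The analysis also shows that the tree with polarized boundary has a spectral gap bounded below uniformly in its size, in $q$ and in the fields. The transition is continuous, yet this gap does not close.
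\end{abstract}

\maketitle

\section{Introduction}

Tensor network methods descend from the density matrix renormalization group \cite{white} and work best on lattices without loops. Nagaj \emph{et al.} \cite{nagaj} brought them to the Bethe lattice, at a cost of $O(D^8)$ for $q=3$. Nagy \cite{nagy} reduced the contraction to a power iteration for the leading vector of one symmetric tensor, which lowers the cost to $O(D^{q+1})$. For the transverse-field Ising model both works found a continuous transition with a finite correlation length. Canonical, variational and message passing schemes followed \cite{li,lunts,tindall,richelli}.

Two problems remain. A general tensor with $q$ legs has $D^q$ entries, and the schemes which avoid this growth \cite{krzakala,chen,dominguez} do not bound the error of the ground state observables. Even for $q=3$, no bound seems to be known on the work needed for a prescribed accuracy. The critical point is the hardest case, since there the recursion converges slowly and truncation errors can accumulate.

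In this paper we solve both problems for the Ising model. We keep the power iteration of \cite{nagy}, but close imaginary time into a circle of length $\beta$. The transfer tensor is then an average of rank-one tensors, and $M$ well chosen terms reproduce it within $M^{-1/2}$ for every $q$. One step costs $O(M^2+M\log q)$ operations. We prove that the iteration reaches the global optimum and amplifies errors only polynomially.

The required $M$ grows exponentially with $\beta$, so the main task is to show that $\beta=O(\log 1/\eps)$ suffices. We do this by proving that correlations decay exponentially in imaginary time, at a rate which stays positive through the transition. The results are collected in Sec.~\ref{sec:results}. The work is analytical, and no simulations are reported.

\section{Contraction of the Tree Tensor Network}

\subsection{Tensors}

We study
\begin{equation}
H=-J\sum_{i\sim j}\sigma_i^x\sigma_j^x-h\sum_i\sigma_i^z-b\sum_i\sigma_i^x ,\qquad q\ge3,
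\end{equation}
in units where $qJ=1$. We take $0<h\le h_0$ and $0\le b\le h_0$, with $h_0\ge1$ arbitrary but fixed. By the mean-field bound $h_c\le qJ$, this range contains the ordered phase and the critical point. The letters $c,C$ denote positive constants which depend only on $h_0$ and may change from line to line.

A ball in the lattice has \emph{plus boundary} if the spins outside it are frozen at $\sigma^x=+1$. The \emph{plus state} is the limit of large such balls. At zero temperature it defines $m=\<\sigma^x_i\>$, $m_z=\<\sigma^z_i\>$ and the energy per site
\begin{equation}
e_0=-\tfrac12\<\sigma_i^x\sigma_j^x\>-hm_z-bm,\qquad i\sim j. \label{e0}
\end{equation}
At $b=0$, $m$ is the spontaneous magnetization. A \emph{branch} is one of the two rooted trees left after deleting a bond.

Divide $\beta$ into $N$ Trotter steps of length $\dt$, with $1/\dt$ an integer. Each site carries a periodic history $s\in\{\pm1\}^N$ of eigenvalues of $\sigma^x$. Put
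$$
w(s)=e^{\beta/2}\prod_t e^{b\dt s_t}\<s_t|e^{h\dt\sigma^z}|s_{t+1}\>,\qquad
v(s)=e^{-J\beta/2}\bigotimes_t\big(\sqrt{\cosh J\dt},\ s_t\sqrt{\sinh J\dt}\big).
$$
The $v(s)$ are unit vectors, with overlaps
$$
K(s,s')=\<v(s)|v(s')\>=\exp\Big(-J\dt\sum_t(1-s_ts'_t)\Big).
$$
On a $q$-regular graph, the Trotterized partition function $Z$ has a factor $w$ for each site and a factor $K$ for each bond. It is therefore the contraction of the fully symmetric tensor
$$
E=\sum_s w(s)\,v(s)^{\otimes q}.
$$
Write $\eta_r(s)=\<r|v(s)\>$, and let $\mathcal C$ be the cone of nonnegative combinations of the $v(s)$. Since $K\ge e^{-2J\beta}$, every average of the $v(s)$ has norm at least $e^{-J\beta}$, and
\begin{equation}
e^{-2J\beta}\le\eta_r\le1\qquad\text{for unit vectors } r\in\mathcal C. \label{cone}
\end{equation}

\subsection{Expectation values and correlations}

The network is also a classical Ising ferromagnet on the \emph{vertices} $x=(i,t)$. Its field is $b\dt$, its spatial coupling is $J\dt$, and its temporal coupling $\Gamma$ satisfies $\tanh\Gamma=e^{-2h\dt}$. We write $s_A=\prod_{x\in A}s_x$ and denote covariances by $\<\cdot\,;\cdot\>$. We use three classical facts about finite ferromagnets with nonnegative fields, and one recent one.

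\emph{Griffiths} \cite{griffiths}: $\<s_A\>\ge0$ and $\<s_A;s_B\>\ge0$. Hence correlations increase with all couplings and fields. Those of the plus state decrease to their limit as the ball grows, so they are right-continuous in $b$.

\emph{GHS} \cite{ghs}: $\<s_x;s_ys_z\>\le\<s_y\>\<s_x;s_z\>+\<s_z\>\<s_x;s_y\>$. Equivalently, $\<s_x;s_y\>$ decreases with each field. Hence adding fields $a_y\ge0$ raises $\<s_x\>$ by at most $\sum_y a_y\<s_x;s_y\>$, and
\begin{equation}
b\dt\sum_y\<s_x;s_y\>\le1. \label{ghs}
\end{equation}

\emph{FKG} \cite{fkg}: raising the fields raises the measure in the stochastic order. If $\varphi,\varphi'$ are functions of the spins in $A,A'$ and are bounded by one, then
\begin{equation}
|\<\varphi;\varphi'\>|\le\sum_{x\in A,\,y\in A'}\<s_x;s_y\>. \label{fkg}
\end{equation}
For two ordered measures, the total variation distance on $A$ is at most half the sum over $A$ of the differences of the magnetizations.

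\emph{Ding--Song--Sun} \cite{dss}: for arbitrary fields in $[-\infty,\infty]$, and thus under arbitrary conditioning on spins, $\<s_x;s_y\>$ is at most the zero-field correlation $\<s_xs_y\>^0$ with free boundary.

\medskip
\textbf{Influence of the boundary}

Let $b>0$ and let $x$ be a vertex over the site $o$. Let $p_k$ be its magnetization in the ball of radius $k$ around $o$ with plus boundary. The ball may be taken in the lattice, or in a branch with root $o$. On any finite graph of degree at most $q$ in which $o$ has the same $k$-neighbourhood,
\begin{equation}
0\le p_k-\<s_x\>\le \frac{2}{bk}. \label{local}
\end{equation}
The first inequality is FKG. For the second, add a field $2\dt$ on the shell of radius $j$, where $1\le j\le k$. The outer neighbours contribute a field of at least $-\dt$, so the new measure dominates the plus ball of radius $j$. By GHS,
$$
p_k\le p_j\le\<s_x\>+2\dt\sum_{y\in\text{shell }j}\<s_x;s_y\>.
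$$
Averaging over $j$ and using (\ref{ghs}) gives (\ref{local}). This adapts an argument of Dembo and Montanari \cite{dembo}.

Let $\mathcal G_n$ be $q$-regular graphs with $n$ sites and diverging girth. By (\ref{local}) and FKG, for $b>0$ their local correlations converge to those of the plus state, uniformly in $N$ and $\dt$.

\medskip
\textbf{Correlations along the tree}

Here time may be periodic or an interval with free ends. In the plus state, two neighbouring histories have the law $\pi\propto\nu(s)K(s,s')\nu(s')$, where $\nu$ is the law at the root of a branch. The histories along a path form a reversible Markov chain. Its eigenvalues $\lambda_a$ are nonnegative because $K$ is a Gram matrix. For sites $i,j$ at distance $n$, the matrix
$$
G_n(t,t')=\dt\,\<s_{i,t};s_{j,t'}\>
$$
therefore has the form $\sum_a\lambda_a^nu_au_a^T$. Let $\lambda$ be the largest $\lambda_a$ with $u_a\neq0$. For $b>0$, the summability (\ref{ghs}) forces $\lambda<1/(q-1)$.

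We also need a bound on $G_0$ which is independent of $\beta$. For a unit vector $u\in\mathbb R^N$, let $X=\sqrt{J\dt}\,u\cdot s$ and $X'=\sqrt{J\dt}\,u\cdot s'$. Put $V=\<X;X\>=J\,u\cdot G_0u$ and $V'=\<X;X'\>$, so that $0\le V'\le\lambda V$. Let $\xi$ be $\sqrt{J\dt}\,(s+s')$ plus an independent standard Gaussian vector. The Gaussian density cancels the factor $K$, so $s$ and $s'$ are independent and identically distributed given $\xi$. By Cauchy--Schwarz,
$$
V'=\mathrm{Var}\big(\mathbb E[X|\xi]\big)\ge\frac{\<X;u\cdot\xi\>^2}{\mathrm{Var}(u\cdot\xi)}=\frac{(V+V')^2}{1+2V+2V'} .
$$
This says $V^2-V'^2\le V'$, whence $V\le\lambda/(1-\lambda^2)\le2J$. We obtain a tree version of the infrared bound \cite{fss}:
\begin{equation}
\|G_n\|\le2\lambda^n\le2(q-1)^{-n}. \label{ir}
\end{equation}
The bound by $2(q-1)^{-n}$ extends to $b=0$ by right-continuity.

\subsection{The leading vector}

Let $b>0$. Define
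$$
\Lambda=\max_{\|r\|=1}\sum_sw(s)\eta_r(s)^q,\qquad f_N=-\beta^{-1}\ln\Lambda .
$$
The power iteration of \cite{nagy}, started from the all-plus history, reads
\begin{equation}
r_0=v(+),\qquad r_{k+1}=R(r_k)=\frac{T(r_k)}{\|T(r_k)\|},\qquad T(r)=\sum_sw(s)\eta_r(s)^{q-1}v(s). \label{rec}
\end{equation}
Thus $r_{k+1}$ is the normalized average of $v(s)$ at the root of a branch of depth $k$ with plus boundary.

To see that it converges to a maximizer, first maximize $\sum w|\eta_r|^q$ and call the maximum $\Lambda'$. A maximizer satisfies $\Lambda'r=\sum \mathrm{sgn}(\eta_r)\,w|\eta_r|^{q-1}v$, while H\"older's inequality gives $\|\sum w|\eta_r|^{q-1}v\|\le\Lambda'$. As $K>0$, all the signs must agree. Hence $\pm r\in\mathcal C$ and $\Lambda'=\Lambda$. The entries of $E$ are nonnegative by Griffiths' inequality. Taking absolute values of the components therefore gives a maximizer $r_*$ with nonnegative components. It lies in $\mathcal C$ and is a fixed point of $R$.

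Consequently $r_*$ is the normalized root average for a branch of depth $k$ with the weights $\eta_{r_*}^{q-1}$ on the last shell. Since $r_*\in\mathcal C$, this is a mixture of boundary conditions, and is dominated by the plus boundary. Since $\eta_{r_*}$ is a polynomial in the spins with nonnegative coefficients, its magnetizations are at least those for a free boundary. By (\ref{local}), the root laws for $r_*$ and $r_{k+1}$ are within total variation distance $N/(bk)$. Hence
\begin{equation}
\|r_{k+1}-r_*\|\le 4e^{\beta}N/(bk). \label{conv}
\end{equation}
In particular, the one-site law of the plus state is proportional to $w\eta_{r_*}^q$. So the convex function $\ln\Lambda$ has derivative $\beta\<s_x\>$ with respect to $b$, almost everywhere. Integrating from $b=\infty$, where only the all-plus history contributes, we find
\begin{equation}
\ln\Lambda=\lim_{n\to\infty}n^{-1}\ln Z(\mathcal G_n). \label{graphs}
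\end{equation}

\medskip
\textbf{Variational form}

For a symmetric law $\pi$ of two histories, with marginal $p$, the Bethe functional is
$$
\mathcal B(\pi)=\tfrac q2S(\pi)-(q-1)S(p)+\sum_{s,s'}\pi(s,s')\big[\ln w(s)+\tfrac q2\ln K(s,s')\big],
$$
where $S$ is the Shannon entropy. Put $\varphi=p^{1-1/q}w^{1/q}$. The Gibbs inequality, followed by H\"older's inequality, gives
\begin{equation}
\mathcal B(\pi)\le\tfrac q2\ln\sum_{s,s'}\varphi(s)K(s,s')\varphi(s')=q\ln\max_{\|r\|=1}\sum_s\varphi(s)\eta_r(s)\le\ln\Lambda. \label{bethe}
\end{equation}
Both steps are equalities for the plus state.

On product laws $\mathcal B$ does not depend on $q$. Call its maximum over them $-\beta f_N^{\rm MF}$. In the plus state we have $S(\pi)\le2S(p)$ and $\<s_t;s'_t\>\le\lambda$. Comparing $\pi$ with $p\otimes p$ yields
\begin{equation}
0\le f_N^{\rm MF}-f_N\le\frac1{2(q-1)} . \label{largeq}
\end{equation}

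\subsection{Truncation and computational costs}\label{sec:cost}

The sum of the $w(s)$ is the trace of a product of $2\times2$ matrices. In this subsection we divide it out, so that $w$ is a probability law. We replace $E$ by
\begin{equation}
\widetilde E=\frac1M\sum_{a=1}^Mv(s^a)^{\otimes q},\qquad \|\widetilde E-E\|_{\rm F}\le M^{-1/2}, \label{trunc}
\end{equation}
where the norm is the Frobenius norm.

Such histories exist by Maurey's argument \cite{pisier}: for independent samples from $w$, the mean squared error is at most $1/M$. To find them, fix the $MN$ spins one at a time, always choosing the value with the smaller conditional mean of the squared error. This mean is a linear combination of averages of
$$
K(s,s')^q=\prod_te^{-\dt(1-s_ts'_t)}
$$
over pairs of partly fixed histories. Each average is a ratio of traces of products of $N$ matrices of size $4\times4$, and each choice affects $O(M)$ of them. The construction takes $O(M^2N^2)$ operations and does not involve $q$.

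After the first step, the iterates for $\widetilde E$ have the form $\tilde r=\sum_a\alpha_av(s^a)$. With the Gram matrix $K_{aa'}=K(s^a,s^{a'})$, the whole algorithm is
\begin{equation}
\alpha_a=K(s^a,+)^{q-1}\ \text{ initially},\qquad \alpha_a\longrightarrow(K\alpha)_a^{\,q-1},\qquad \widetilde\Lambda=\frac1M\sum_a(K\alpha)_a^{\,q}, \label{alg}
\end{equation}
where $\alpha$ is always rescaled so that $\alpha\cdot K\alpha=1$. A step costs $O(M^2+M\log q)$ operations. The vectors $v(s)$ are never stored.

\medskip
\textbf{Stability}

Let $Q$ be a sufficiently large fixed power of $qNe^\beta(1+1/b)/\dt$. The essential estimate is
\begin{equation}
\|DR(r_{k-1})\cdots DR(r_j)\|\le Q\qquad\text{for all }0\le j<k. \label{stab}
\end{equation}
The product is the derivative at $r_j$ of the $(k-j)$-fold iterate of $R$. This iterate is the normalized root average of $v$ in a branch with the weights $\eta_r^{q-1}$ on its last shell. Differentiate the average along a unit vector $u$, and take the component along a unit vector $u'$. The result is
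$$
(q-1)\sum_{i\in\text{last shell}}\big\<\eta_{u'}(s_o)\,;\,\eta_u(s_i)/\eta_{r_j}(s_i)\big\> .
$$
At $r=r_j$ the measure is a marginal of a deeper branch with plus boundary. So (\ref{cone}), (\ref{ghs}) and (\ref{fkg}) bound this expression by $qe^{2\beta}N/(b\dt)$. The normalization costs at most a further factor $e^\beta$, which proves (\ref{stab}).

On unit vectors of $\mathcal C$ we have $\|T\|\ge e^{-3\beta}$. For $\|r\|\le1+1/q$, the first two derivatives of $T$ are $O(q^2)$. Together with (\ref{trunc}), this shows that the errors $d_k=\tilde r_k-r_k$ satisfy
$$
\|d_{k+1}-DR(r_k)d_k\|\le Q\big(\|d_k\|^2+M^{-1/2}\big)
$$
as long as $\|d_k\|\le1/Q$. Since $d_0=0$, (\ref{stab}) gives $\|d_k\|\le kQ^2(\max_{j<k}\|d_j\|^2+M^{-1/2})$. By induction,
$$
\|d_k\|\le2kQ^2M^{-1/2}\qquad\text{whenever } M^{1/2}\ge4k^2Q^4 .
$$
Finally, $\Lambda\ge e^{-2\beta}$ and $|\widetilde\Lambda-\Lambda|\le M^{-1/2}+q\|\tilde r_k-r_*\|$. In view of (\ref{conv}), \emph{the algorithm (\ref{alg}) computes $f_N$ within $\eps$ in a number of operations polynomial in $Q/\eps$.}

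\section{Imaginary Time Evolution}

\subsection{The ground state energy}

Since $\sigma_i^xH\sigma_i^x=H+2h\sigma^z_i$, the ground state of any finite system satisfies
$$
\big|\<\sigma_i^xe^{-t(H-E_0)}\sigma_i^x\>-1+2ht\<\sigma_i^z\>\big|\le2h^2t^2 .
$$
Convergence of the imaginary time correlations thus implies convergence of $\<\sigma^z_i\>$. By (\ref{local}), $e_0=\lim E_0(\mathcal G_n)/n$ for $b>0$, and this extends to $b=0$ by right-continuity. In particular $e_0$ is concave in the couplings and $1$-Lipschitz in $h$ and in $b$.

On $\mathcal G_n$, the exact and the Trotterized partition functions are integrals over the same continuous-time paths, with a factor $h$ for each spin flip. The first integrates the diagonal energy over time, and the second samples it at multiples of $\dt$. The two exponents differ by at most $2(1+b)\dt$ per flip. In either ensemble the mean number of flips is $h\partial_h\ln Z\le\beta hn$. Jensen's inequality, applied in both directions, bounds the difference of the logarithms by $2h(1+b)\dt\,\beta n$.

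The Trotter transfer matrix is positive definite, so (\ref{graphs}) shows that $f_N$ increases with $N$ to a limit $f_\infty$. The exact free energy per site is within $\beta^{-1}\ln2$ of $E_0/n$. Therefore
\begin{equation}
|f_\infty-e_0|\le2h(1+b)\dt . \label{trotter}
\end{equation}
It remains to bound $f_\infty-f_N$. This requires the decay of correlations in time.

\subsection{Random currents}

We recall the representation of \cite{aizenman,ads}. Fields are treated as edges to a ghost vertex $g$, with which the frozen boundary spins are identified. A current $n$ assigns nonnegative integers to the edges and has weight $\prod_eJ_e^{n_e}/n_e!$. Its sources $\partial n$ are the vertices other than $g$ of odd degree. If $Z(A)$ is the total weight of the currents with sources $A$, then $\<s_A\>=Z(A)/Z(\emptyset)$.

Let $n_1$ live on a subgraph and $n_2$ on the whole graph. Let $\mathcal F_B$ be the event that every cluster of $n_1+n_2$ in the subgraph either contains $g$ or meets $B$ an even number of times. With the weights understood, the switching lemma states that for any function $\varphi$ of $n_1+n_2$,
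\begin{equation}
\sum_{\partial n_1=B,\ \partial n_2=A}\varphi=\sum_{\partial n_1=\emptyset,\ \partial n_2=A\triangle B}\varphi\,\mathbf 1[\mathcal F_B]. \label{switch}
\end{equation}
Indeed, on $\mathcal F_B$ a multigraph has as many subgraphs with sources $B$ as without sources, and otherwise it has none.

At zero field, let $W$ be a vertex set containing $x$, with inner boundary $\partial W$. A current with sources $x,y$ connects $x$ inside $W$ either to $y$ or to $\partial W$. So (\ref{switch}) gives the Simon--Lieb inequality \cite{simon} in the form
\begin{equation}
\<s_xs_y\>^0\le\<s_xs_y\>^0_W+\sum_{z\in\partial W}\<s_xs_z\>^0_W\<s_zs_y\>^0 , \label{sl}
\end{equation}
where the first term is absent if $y\notin W$.

\medskip
\textbf{The backbone}

By (\ref{switch}), $Z(\emptyset)^2\<s_x;s_y\>$ is the weight of the pairs with $\partial n_1=\{x,y\}$ and $\partial n_2=\emptyset$ in which $n_1+n_2$ does not connect $x$ to $g$. Order the edges at each vertex, with the edge of the field $b$ first. Starting from $x$, inspect the uninspected edges at the current vertex in order, and cross the first one on which $n_1$ is odd. Stop on reaching $y$ or $g$. The resulting path $\gamma$ is the backbone, and $\bar\gamma$ denotes the set of inspected edges.

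Given $\gamma$ from $x$ to $y$ and the values of $n_1$ on $\bar\gamma$, the rest of $n_1$ is a sourceless current. Hence
\begin{equation}
\<s_x;s_y\>=\sum_{\gamma:x\to y}\rho(\gamma)\,P_\gamma(x\not\leftrightarrow g),\qquad
\rho(\gamma)=\frac{Z_{\bar\gamma^c}(\emptyset)}{Z(\emptyset)}\prod_{e\in\gamma}\sinh J_e\prod_{e\in\bar\gamma\setminus\gamma}\cosh J_e , \label{back}
\end{equation}
where $P_\gamma$ is the conditional law of the pair. The weights satisfy
\begin{equation}
\sum_{\gamma:x\to y}\rho(\gamma)\le1,\qquad \sum_y\sum_{\gamma:x\to y}\rho(\gamma)\le\frac2{1-e^{-2b\dt}}. \label{rho}
\end{equation}
The first sum is at most $\<s_xs_y\>$. For the second, append the field edge $yg$ to $\gamma$. This multiplies $\rho$ by at least $e^{-b\dt}\sinh b\dt$. It produces distinct backbones for the single source $x$, whose total weight is at most $\<s_x\>$.

\medskip
\textbf{Avoiding the ghost}

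Fix $L\ge1$ and $0<\mu\le1$. A \emph{cell} of $\gamma$ is a pair $(I,U)$ of disjoint vertex sets with the following properties.
\begin{itemize}
\item $I$ is a time interval of duration at most $L$ over one site. The path $\gamma$ meets $I$ but not $U$.
\item The couplings of the set $F$ of edges from $I$ to $U$ add up to at least $1/3$.
\item The endpoints of $F$ in $U$ have magnetization at least $\mu$ in the model restricted to $U$ and its ghost edges. Frozen boundary spins are allowed as endpoints.
\end{itemize}
We claim that if $\gamma$ has $k$ disjoint cells, then
\begin{equation}
P_\gamma(x\not\leftrightarrow g)\le(1-c_L\mu^6)^k , \label{cells}
\end{equation}
where $c_L>0$ depends only on $L$ and $h_0$.

Call a cell \emph{active} if $n_1+n_2$ is positive on all the temporal edges of $I$ and on some edge of $F$. In each active cell, mark the endpoint in $U$ of the first such edge of $F$. The set $Y$ of marks is connected to $x$. It does not depend on the currents on the edges inside the sets $U$, among which we count their ghost edges. Configurations in which $g$ itself is marked do not contribute to (\ref{cells}) and are dropped. We have
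\begin{equation}
\mathbf 1[Y\not\leftrightarrow g]\le\sum_{B\subset Y}(-\mu^2)^{|B|}\,\mathbf 1[\mathcal F_B], \label{ie}
\end{equation}
where $\mathcal F_B$ refers to the subgraph $\bar\gamma^c$. To check this, note that the right side factorizes over clusters. A cluster with $l$ marks contributes $(1-\mu^2)^l\ge0$ if it contains $g$, and $\frac12[(1+\mu^2)^l+(1-\mu^2)^l]\ge1$ otherwise.

Fix $n_1$ on $\bar\gamma$, take the expectation of (\ref{ie}) and apply (\ref{switch}). The indicator of $\mathcal F_B$ is replaced by sources $B$ in both currents. Now fix both currents outside the sets $U$. This determines $Y$, and induces source sets $A,A'$ in each $U$. The sum over $B$ and over the remaining currents factorizes. A cell with mark $z$ contributes
$$
Z_U(A)Z_U(A')-\mu^2Z_U(A\triangle\{z\})Z_U(A'\triangle\{z\}) .
$$
Griffiths' inequality, applied to $A$ and to $A\triangle\{z\}$, gives
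$$
\mu Z_U(A)\le Z_U(A\triangle\{z\})\le Z_U(A)/\mu .
$$
So the contribution lies between $0$ and $(1-\mu^4)Z_U(A)Z_U(A')$. Summing over the fixed currents, we get
$$
P_\gamma(x\not\leftrightarrow g)\le\mathbb E_\gamma(1-\mu^4)^{\#\text{active cells}} .
$$

It remains to show that many cells are active. Condition on $n_2$ outside the edges of $I$, $F$ and $U$ of one cell, and let $A$ be the induced sources. Put $X=\sum_{e\in F}J_es_e$. With averages taken in the cell without $F$, Griffiths' inequality bounds the probability that $n_2$ vanishes on $F$ by
$$
\frac{\<s_A\>}{\<s_Ae^X\>}\le\frac1{\<e^X\>}\le\frac1{1+\frac12\<X^2\>}\le\frac1{1+\mu^2e^{-2hL}/18}.
$$
Here we used that two spins of $I$ have correlation at least $e^{-2hL}$.

Next condition on all the parities of both currents and on their values on the sets $F$. The temporal edges of the intervals then carry positive current independently, each with probability at least $1-\cosh^{-2}\Gamma=e^{-4h\dt}$. A whole interval does so with probability at least $e^{-4hL}$. The number of active cells thus dominates a binomial variable with $k$ trials and success probability $c_L\mu^2$. This proves (\ref{cells}).

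\subsection{Decay of correlations in time}\label{sec:decay}

Let $t(x,y)$ be the imaginary time distance of two vertices on the circle. We show that in every ball with plus boundary
\begin{equation}
\<s_x;s_y\>\le Ce^{-c\,t(x,y)} . \label{decay}
\end{equation}
Consider a \emph{slab} of $3\ell$ time slices with free ends, at $b=0$. Its duration $L=3\ell\dt$ is an absolute constant, chosen below. Let $\mu$ be the smallest magnetization at the root of a branch of the slab, in the plus state. Define $\mu_0$ by
$$
Le^{2(1+2h_0)L}\mu_0^2=35^{-3}.
$$
We distinguish two cases. Neither the proof nor the algorithm needs to know where the critical point lies.

\medskip
\textbf{Strongly magnetized slab: $\mu\ge\mu_0$}

Cut time into slabs of duration $L$ and a remainder. A backbone from $x$ to $y$ visits at least $t(x,y)/L-2$ of the slabs. In each of these, choose a site which is farthest from the centre of the ball among those visited in that slab. Let $I$ be its time interval in the slab, and let $U$ consist of its outward branches in the slab. These pairs are disjoint cells with magnetization at least $\mu_0$, for every $b\ge0$. By (\ref{cells}),
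\begin{equation}
P_\gamma(x\not\leftrightarrow g)\le Ce^{-c\,t(x,y)}, \label{strong}
\end{equation}
for periodic as well as free time boundaries. Now (\ref{back}) and (\ref{rho}) give (\ref{decay}).

\medskip
\textbf{Weakly magnetized slab: $\mu<\mu_0$}

In this case we prove the stronger bound
\begin{equation}
\<s_xs_y\>^0\le Ce^{-c\,t(x,y)}, \label{weak}
\end{equation}
which implies (\ref{decay}) by the Ding--Song--Sun inequality.

Join the roots $i,j$ of two branches of the slab by a bond of strength $\theta J$, with $0\le\theta\le1$. Let $\bar m(\theta)$ be the largest magnetization over $i$ and $j$. For $x$ over either root, GHS gives
\begin{equation}
\partial_\theta\<s_x\>\le\bar m(\theta)\,J\dt\sum_t\big(\<s_x;s_{i,t}\>+\<s_x;s_{j,t}\>\big), \label{join}
\end{equation}
which is at most $L\bar m(\theta)$. We integrate this for finite branches and pass to the limit. Griffiths' inequality gives $\bar m(0)\le e^{2hL}\mu$, so $L\bar m(1)^2\le35^{-3}$.

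Let $G_n^0$ be the analogue of $G_n$ for the slab with free boundary and zero field. Its correlations are at most the untruncated ones of the plus state, so (\ref{ir}) gives
$$
\|G^0_n\|\le2(q-1)^{-n}+35^{-3}.
$$
Simon's inequality \cite{simon} across one bond of the tree states that $G^0_{n+n'+1}\le JG_n^0G_{n'}^0$ entrywise. For $q\ge36$ it follows that $\|G_n^0\|\le3(3/q)^n$. For $q<36$ we have $\|G_n^0\|\le3(q-1)^{-n}$ when $n\le3$, and hence $\|G^0_{n+4}\|\le3(q-1)^{-4}\|G_n^0\|$. Since $3(q-1)^{-2}\le3/4$, in both cases
\begin{equation}
\sum_{n\ge0}(n+1)(q-1)^{n/2}\|G_n^0\|\le C_1, \label{l2}
\end{equation}
where $C_1$ is an absolute constant, \emph{independent of $L$}. We fix $L$ to be a multiple of $3$ with $L\ge36C_1$.

On the tree, the matrix joining sites at distance $n$ has norm at most $(n+1)(q-1)^{n/2}$. This follows from the Schur test with the weight $(q-1)^{-d/2}$, where $d$ is the generation counted from a fixed end. Regard the slab correlations between times $t$ and $t'$ as a matrix $\Omega(t,t')$ indexed by sites. The entries of $G_n^0$ add up to at most $3\ell\|G^0_n\|$, so (\ref{l2}) gives
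$$
\sum_{t,t'}\|\Omega(t,t')\|\le3\ell C_1/\dt .
$$
Among the $\ell^2$ pairs $(t,t+a)$ with $\ell<t\le2\ell$ and $1\le a\le\ell$, there is therefore one with
$$
\|\Omega(t,t+a)\|\le9C_1/L\le1/4 .
$$
Moreover, $\|\Omega(t,t')\|\le C$ for every pair. Indeed, Simon's inequality bounds its entries by $JL$ at distance one, and by $J^2L\|G^0_{n-2}\|$ at distance $n\ge2$.

Return to a finite free ball with periodic time, where we may assume $\beta>L$. Let $\omega(d)$ be the largest norm of its correlation matrix between two slices at least $d$ steps apart. Apply (\ref{sl}), with $W$ the $2a+1$ slices centred at $x$. By Griffiths' inequality and reflection symmetry, each face of $W$ contributes a matrix of norm at most $1/4$. Hence
$$
\omega(0)\le C+\tfrac12\omega(0),\qquad \omega(d)\le\tfrac12\omega(d-a)\quad\text{for }d>a .
$$
As $a\dt\le L/3$, this proves (\ref{weak}).

\subsection{Convergence to zero temperature}

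Let $h,b\ge\dt$, $\beta\ge1$ and $N=4k$. We now show that
\begin{equation}
0\le f_\infty-f_N\le CqN^3e^{-c\beta}. \label{thermal}
\end{equation}
The lower bound was noted above. We shall use $1/\dt\le N$.

Suppose first that $\mu\ge\mu_0$. Compare circles of $N$ and $N'\ge N$ slices with a strip of $N$ slices with free ends. Both periodic magnetizations are at least the magnetization in the middle of the strip. Both are at most its value after a field $\Gamma\le CN$ is added on the two end slices. By GHS, (\ref{back}), (\ref{rho}) and (\ref{strong}), they differ by at most $\zeta=CN^3e^{-c\beta}$, at every field $b'\ge b$. Both are also at least $\tanh b'\dt$. The two free energies agree as $b'\to\infty$, so
$$
|f_N-f_{N'}|\le\int_b^\infty\min\big(\zeta,2e^{-2b'\dt}\big)\,db'\le\sqrt{2\zeta}/\dt .
$$
This gives (\ref{thermal}).

Suppose next that $\mu<\mu_0$. Now we have no control of sums over a whole time slice, and we use (\ref{bethe}) instead. Let $\pi$ be the law of two neighbouring histories in the plus state. Two spins with covariance $\kappa\ge0$ have mutual information at most $C\sqrt\kappa$, because their joint probabilities differ from the product ones by $\pm\kappa/4$. Combine this with the chain rule, the Ding--Song--Sun inequality and (\ref{weak}). Any two sets of spins of $\pi$ which are more than $k$ slices apart then have mutual information at most
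$$
\iota=CN^2e^{-c\beta},
$$
also when conditioned on any further spins.

For either $\pi$ or its marginal $p$, let $S_j$ be the entropy of $j$ consecutive slices and put $a_j=S_{j+1}-S_j$. Split the circle into consecutive arcs $A_1,\dots,A_4$ of $k$ slices. Writing $\mathcal I$ for mutual information,
$$
S_N=2(S_{3k}-S_k)+\mathcal I(A_1;A_3)-\mathcal I(A_2;A_4|A_1A_3).
$$
For $k\le j<3k$, the difference $a_k-a_j$ is also a conditional mutual information between sets more than $k$ slices apart. Hence $|S_N-Na_k|\le(N+2)\iota$. Let $u$ be the last term of $\mathcal B(\pi)$ divided by $N$. Since (\ref{bethe}) is an equality for $\pi$,
$$
-\dt f_N\le\tfrac q2a_k(\pi)-(q-1)a_k(p)+u+Cq\iota .
$$
Now take the stationary Markov chain of order $k$ which agrees with $\pi$ on $k+1$ consecutive slices. It is symmetric in the two histories, has entropy rate $a_k(\pi)$, and has the same $u$. Its marginal has entropy rate at most $a_k(p)$. Use $N'$ slices of this chain as a trial law in (\ref{bethe}) and let $N'\to\infty$, so that the bond closing the circle is negligible. We obtain
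$$
-\dt f_\infty\ge\tfrac q2a_k(\pi)-(q-1)a_k(p)+u .
$$
The last two inequalities prove (\ref{thermal}).

\section{Results and discussion}\label{sec:results}

The following statements hold for all $q\ge3$, $0<h\le h_0$ and $0\le b\le h_0$, in units where $qJ=1$. The constants depend only on $h_0$. We count real arithmetic operations, comparisons and evaluations of elementary functions.

\begin{enumerate}
\item[(i)] \emph{For $0<\eps<1/2$, a deterministic algorithm computes $e_0$, $m$ and $m_z$ within $\eps$ in at most $\eps^{-C}$ operations.}
\item[(ii)] \emph{On every ball with plus boundary, $H$ has a unique ground state and a spectral gap of at least $c$.}
\item[(iii)] \emph{For $\delta>0$, the ground state magnetization satisfies $0\le m(b+\delta)-m(b)\le C\delta^{1/7}$. At $b=0$, both $m$ and $m_z$ are continuous functions of $h$.}
\end{enumerate}
We derive (ii) and (iii) next, and complete (i) under the heading ``Errors''.

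\medskip
\textbf{Spectral gap}

The ground state $\psi$ of a ball is unique and has positive amplitudes in the $\sigma^x$ basis, by the Perron--Frobenius theorem. So a first excited state can be written as $\varphi\psi$, with $\varphi$ a real function of the spins. Let $\dt\to0$ and then $\beta\to\infty$ in (\ref{decay}), and use (\ref{fkg}). This gives
$$
\<\varphi\psi|e^{-t(H-E_0)}|\varphi\psi\>\le C_\varphi e^{-ct}\qquad\text{for all }t>0 .
$$
The prefactor depends on $\varphi$ and on the ball, but the rate does not. This proves (ii).

\medskip
\textbf{Magnetizations}

Work first with the Trotterized model, at $b>0$ and $\beta>L$. The magnetization at the root of a branch is at least $cm$. If $\mu\ge\mu_0$, this is Griffiths' inequality. If $\mu<\mu_0$, it follows from (\ref{join}) on the circle, because (\ref{weak}) and the Ding--Song--Sun inequality bound the coefficient of $\bar m$ by a constant.

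Consider a backbone from the centre of a plus ball to distance $n$. The sites it visits form a subtree with more than $n$ sites. At least half of them have at most two visited neighbours, and hence at least $q-2\ge q/3$ unvisited branches. These branches, together with a time interval of duration one, form a cell. By (\ref{back})--(\ref{cells}),
$$
\sum_{y\in\text{shell }n}\<s_x;s_y\>\le\frac{2}{1-e^{-2b\dt}}\,(1-cm^6)^{n/2}.
$$
Letting the ball and then $n$ grow, we find $(q-1)\lambda\le1-cm^6$. On the circle, $\|G_n\|$ equals the row sum of $G_n$. So (\ref{ir}) gives
$$
\dt\sum_y\<s_x;s_y\>\le3\sum_{n\ge0}\big((q-1)\lambda\big)^n\le Cm^{-6}.
$$
By GHS, $m$ is concave in $b$ and this sum bounds its right derivative. Hence $m(b+\delta)^7-m(b)^7\le C\delta$. The bound passes to the ground state by (\ref{local}), and to $b=0$ by right-continuity. This is the first part of (iii).

Since $s+s'-ss'$ is an increasing function of two spins, the state at $(J,b+\delta)$ stochastically dominates those at $((1+\delta)J,b)$ and $(J,b)$. The last of the three has the smallest magnetization. So replacing $J$ by $(1+\delta)J$ changes $m$ and $\<\sigma^x_i\sigma_j^x\>$ by at most $C\delta^{1/7}$. At $b=0$ this replacement is equivalent to rescaling $h$. Together with (\ref{e0}), this proves the rest of (iii).

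\medskip
\textbf{Previous results}

The methods of \cite{nagaj,nagy,li,lunts,tindall,richelli} store tensors whose size is exponential in $q$, and their accuracy is assessed numerically. Recursions for whole histories were introduced as the quantum cavity method \cite{laumann,krzakala}, and \cite{krzakala} already represents a message by a random sample of histories. Low-rank vertex tensors appear in \cite{chen}, and an approximation with cost linear in $q$ in \cite{dominguez}. What we add to these ideas is a deterministic truncation and a bound on the total error at zero temperature.

Among rigorous algorithms, that of \cite{abrahamsen} treats trees of fractal dimension below two, which excludes the Bethe lattice. Product states \cite{brandao} leave an error that is fixed by $q$. Bravyi's randomized algorithm \cite{bravyi} is polynomial in the size of a finite ferromagnet. Applied to the ball prescribed by (\ref{local}), its running time bound is exponential in a power of $1/\eps$. We know of no earlier algorithm, deterministic or randomized, that was proved to achieve (i), even for $q=3$.

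The bound $1/\ln(q-1)$ on the correlation length was argued in \cite{nagaj} and observed in \cite{nagy}. Martinelli and Wouts \cite{martinelli} proved a corresponding bound at positive temperature, together with a gap for the Glauber dynamics at fixed $\beta$. That gap is a different quantity from the one in (ii). Recent Lee--Yang methods \cite{rayudu,bglw} give Hamiltonian gaps on arbitrary graphs, but rely on a longitudinal field.

That local excitations on a tree can remain gapped when a uniform mode becomes soft was explained in \cite{goldstone}. Our weakly magnetized case follows the $\ell^2$ approach to classical models on nonamenable graphs \cite{schonmann,hutchcroft}, where continuity of the classical Ising transition is known \cite{hutchcroft}. The strongly magnetized case is a counterpart of the decay of truncated correlations on $\mathbb Z^d$ \cite{dgr,gpps}. Those proofs also use random currents, with multi-valued maps or sprinkling where we use (\ref{ie}). The plus boundary in (ii) matters, since a tree with free boundary shows a separate transition at a lower field \cite{richelli}.

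\medskip
\textbf{Errors}

To compute $e_0$, we make five approximations in the following order.
\begin{enumerate}
\item Set $\dt=1/\lceil1/\eps\rceil$, and raise $h$ and $b$ to $\dt$ if they are smaller. This changes $e_0$ by at most $2\eps$.
\item Replace $e_0$ by $f_\infty$. By (\ref{trotter}) the error is at most $C\eps$.
\item Replace $q$ by $\min(q,\lceil1/\eps\rceil+2)$, keeping $qJ=1$. By (\ref{largeq}) the error is at most $\eps$.
\item Replace $f_\infty$ by $f_N$, with $\beta=4\lceil C\ln(1/\eps)\rceil$. By (\ref{thermal}) the error is at most $\eps$.
\item Compute $f_N$ within $\eps$ by (\ref{alg}).
\end{enumerate}
After the first four steps, the quantity $Q$ of Sec.~\ref{sec:cost} is at most $\eps^{-C}$. Rescaling $\eps$ by a constant proves (i) for the energy.

By concavity, $[e_0(b)-e_0(b+\delta)]/\delta$ lies between $m(b)$ and $m(b+\delta)$. By (iii), two energies of accuracy $c\eps^8$ with $\delta=c\eps^7$ determine $m$ within $\eps$, also at $b=0$. A difference quotient in $J$ gives $\<\sigma_i^x\sigma_j^x\>$ in the same way.

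If $h\ge\eps^2/4$, we obtain $m_z$ from (\ref{e0}), after computing the other terms within $c\eps^3$. For smaller $h$, the variational bound $e_0\le-\frac12-b$ gives $\<\sigma_i^x\sigma_j^x\>\ge1-2h$. Since $\sigma_i^z$ anticommutes with $\sigma_i^x\sigma_j^x$, we have $m_z^2\le1-(1-2h)^2\le\eps^2$, and the answer $0$ suffices. This completes the proof of (i).

\section{Summary}

The ground state energy and the magnetizations of the transverse-field Ising model on the Bethe lattice can be computed with guaranteed accuracy in polynomial time. The cost bound has no dependence on the coordination number and does not deteriorate at the critical point. The underlying reason is that correlations decay exponentially in imaginary time at a uniform rate, which also gives a uniform spectral gap.

The exponent $C$ supplied by the proof is very large, and we make no claim about practical speed at small $q$. The exponent $1/7$ in (iii) is weaker than the expected mean-field value $1/3$. The proofs use ferromagnetic correlation inequalities, so they do not cover general spin Hamiltonians.

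\end{document}
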